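\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of the openness of uniform K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ND}{\operatorname{N}^1}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

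\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujita's theorem that uniform K-stability survives a small
change of a canonical or anti-canonical polarization. The proof uses one log
canonical model and two elementary estimates of intersection numbers. For klt pairs
it applies to every polarization. For reducible varieties the original statement
omits a necessary numerical condition, and we prove that this condition suffices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

The ground field is algebraically closed of characteristic zero. Our terminology
for pairs is that of \cite{KM, Kol}. As in \cite{Fuj}, an slc pair is connected but
may be reducible.

The aim of this article is a simple proof of the following theorem of Fujita.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{Fuj}}]\label{mainthm}
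Let $(X,\Delta)$ be a projective slc pair of dimension $n$. Suppose that
$L=\pm(K_X+\Delta)$ is ample and that $((X,\Delta),L)$ is uniformly K-stable.
Then $L$ has a Euclidean open neighborhood $U\subset\ND(X)_\R$ with the following
properties.
\begin{enumerate}
\item If $X$ is irreducible, which is automatic for $L=-(K_X+\Delta)$, then
$((X,\Delta),P)$ is uniformly K-stable for every $\Q$-line bundle $P\in U$.
\item If $X$ is reducible, then the same holds for every $\Q$-line bundle $P\in U$
such that, for each irreducible component $X_i$ of $X$,
\begin{equation}\label{slope_eq}
\frac{(K_X+\Delta)\cdot P^{n-1}\cdot X_i}{P^n\cdot X_i}
=\frac{(K_X+\Delta)\cdot P^{n-1}}{P^n}.
\end{equation}
\end{enumerate}
\end{thm}

Condition \eqref{slope_eq} does not appear in \cite{Fuj}, but the statement is false
without it: Example \ref{curve_ex} is a counterexample on a stable curve of genus
two. In fact, every polarization violating \eqref{slope_eq} is K-unstable, by a
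theorem of Hattori \cite[\S 1]{Hat} which extends \cite[Theorem 7.1]{LW}. Thus
Theorem \ref{mainthm} covers all polarizations near $L$ for which Fujita's
conclusion is true.

The substantial case is $L=-(K_X+\Delta)$. Fujita translates the hypothesis into the
inequality $\delta(X,\Delta)>1$ by the valuative criterion \cite{Fval, Li}, which
rests on the special degenerations of Li and Xu \cite{LX}. He then perturbs the
boundary, using alpha-invariants and the cones of divisors of a Mori dream space,
and translates back to test configurations. The delta-invariant was later shown by
Zhang \cite{Zh1} to be continuous on the big cone. Boucksom and Jonsson \cite{BJ}
proved by non-Archimedean pluripotential theory that divisorial stability is open in
the ample cone. To deduce the openness of uniform K-stability from this, one has to
identify the two notions. This requires either the valuative criterion again or the
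regularization of entropy proved by Trusiani \cite{Tru}.

We work with test configurations throughout and use none of these results. Our
argument does not even need the polarization to be anti-canonical.

\begin{thm}[{=Theorem \ref{klt_thm}}]\label{klt_intro_thm}
Let $(X,\Delta)$ be a projective klt pair, and let $L$ be any ample $\Q$-line bundle
with $((X,\Delta),L)$ uniformly K-stable. Then $((X,\Delta),P)$ is uniformly K-stable
for all $\Q$-line bundles $P$ in a neighborhood of $L$ in $\ND(X)_\R$.
\end{thm}

For manifolds this statement also follows from \cite{BJ} and \cite{Tru}; see
\cite[Appendix A]{FHX} and \cite[Remark 2.19]{DD} for the singular setting. Our
contribution is the direct proof.

The idea is as follows. After rescaling, $L-P$ is small and ample. A test
configuration $P+D$ for $P$, with $D$ supported on the central fiber, then gives a
test configuration $L+D$ for $L$. All terms of the Mabuchi functional change very
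little, except possibly the one containing the log discrepancy divisor $A$. We
therefore apply the stability of $L$ to a different test configuration, namely the
ample model $L+F$ of
\[
L+D+s(A-D),\qquad 0<s\ll 1.
\]
It exists by \cite{BCHM}. On its central fiber, $A$ is expressed in terms of
$(F-D)/s$. This allows us to replace the discrepancy term by a difference quotient of
top self-intersection numbers, and those behave well when the polarization moves.

The construction has several precedents. Moving a test configuration in the direction
of its canonical divisor is the idea of \cite{LX}. The passage from $D$ to $F$ is an
algebraic analogue of one step of the Ricci iteration, along which the K-energy
decreases \cite{Rub, Zh2}. It is also close in spirit to the regularization of entropy
by Aubin--Yau deformations and log discrepancy models, due to Darvas and Zhang
\cite{DZ}. The estimates of intersection numbers that we use are variants of standard
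ones; compare \cite[\S 7]{BHJ}, \cite[\S 6]{Fuj} and \cite{BJ}.

Section \ref{pre_section} fixes notation and states the results that we quote.
Section \ref{int_section} contains the two estimates, and Section \ref{tc_section}
constructs $F$. Theorems \ref{klt_intro_thm} and \ref{mainthm} are proved in Section
\ref{perturb_section}.

\section{Preliminaries}\label{pre_section}

Let $(X,\Delta)$ be a projective slc pair of dimension $n\geq 1$, and let $P$ be an
ample $\Q$-line bundle on $X$. We put
\[
K:=K_X+\Delta,\qquad \mu(P):=\frac{K\cdot P^{n-1}}{P^n}.
\]
Pullbacks of $\Q$-Cartier divisors are usually omitted from the notation.

\subsection{Uniform K-stability}

We use the definition in \cite[\S\S 3--4]{Fuj}. Test configurations $(\sX,\sL)$ of
$(X,P)$ are compactified over $\pr^1$, and $\sL$ is semiample over $\pr^1$. The total
space $\sX$ is demi-normal and is regular at the generic points of the central fiber
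$\sX_0$. For normal $X$, this just means that $\sX$ is normal. Let $\Delta_\sX$ be the
closure of $\Delta\times(\pr^1\setminus\{0\})$, and define $\DF_\Delta$ and $J^{\NA}$ by
\begin{align*}
(P^n)\DF_\Delta(\sX,\sL)&=(K_{\sX/\pr^1}+\Delta_\sX)\cdot\sL^n
-\frac{n}{n+1}\mu(P)\,\sL^{n+1},\\
(P^n)J^{\NA}(\sX,\sL)&=\sL\cdot P^n-\frac{1}{n+1}\sL^{n+1}.
\end{align*}
Here $\sL\cdot P^n$ is computed on the graph of $\sX\dashrightarrow X\times\pr^1$.
We call $((X,\Delta),P)$ \emph{uniformly K-stable} if $\DF_\Delta\geq\delta J^{\NA}$ on
all test configurations, for some $\delta>0$. This property is unchanged if $P$ is
multiplied by a positive rational number.

\begin{example}\label{curve_ex}
Let $X=C_1\cup C_2$ be the union of two elliptic curves meeting at one node $p$, and
let $\Delta=0$. Then $K$ has bidegree $(1,1)$, and $(X,K)$ is uniformly K-stable (see
the last paragraph of Section \ref{perturb_section}). Let $P$ have bidegree
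$(1+c,1-c)$, where $c\in(0,1)\cap\Q$.

Let $\sX$ be the blowup of $X\times\pr^1$ along $C_2\times\{0\}$. It is the normal
crossing union of the blowup of $C_1\times\pr^1$ at $(p,0)$ and of $C_2\times\pr^1$,
and $K_{\sX/\pr^1}$ is the pullback of $K$. The exceptional Cartier divisor $E$
restricts to the $(-1)$-curve over $(p,0)$ on the first component, and to
$C_2\times\{0\}$ on the second. Hence $\sL:=P-cE$ is ample over $\pr^1$, and
\[
K_{\sX/\pr^1}\cdot\sL=-c,\qquad \sL^2=-c^2-2c(1-c),\qquad \mu(P)=1.
\]
This gives $\DF_0(\sX,\sL)=-c^2/4<0$, although $P\to K$ as $c\to 0$. (The step of
\cite{Fuj} which fails for reducible $X$ is the numerical triviality of the $1$-cycle
at the end of the proof of Proposition 6.1 there.)
\end{example}

\subsection{Vertical divisors}

From here until the proof of Theorem \ref{mainthm}, we assume that $X$ is normal.
Thus $X$ is irreducible and $(X,\Delta)$ is lc.

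\begin{definition}\label{model_dfn}
\begin{enumerate}
\item A \emph{model} is a normal projective variety $\sX$ with a $\G_m$-equivariant
birational morphism to $X\times\pr^1$ which is an isomorphism over
$\pr^1\setminus\{0\}$. A $\Q$-divisor on $\sX$ is \emph{vertical} if it is supported
on $\sX_0$. We write $E_0$ for the strict transform of $X\times\{0\}$.
\item Let $\sH(P)$ be the set of vertical $\Q$-Cartier $\Q$-divisors $D$ on models
such that $P+D$ is semiample over $\pr^1$ and $\ord_{E_0}D=0$. We identify $D$ with
its pullbacks to higher models.
\item Let $a(E)$ be the log discrepancy of a prime divisor $E$ with respect to the lc
pair $(X\times\pr^1,\Delta\times\pr^1+X\times\{0\})$. On each model we set
\[
A:=\sum_{E\subset\sX_0}a(E)E.
\]
Then $A\geq 0$ and $\ord_{E_0}A=0$.
\item For $D\in\sH(P)$, we set
\begin{align*}
J_P(D)&:=-\frac{1}{n+1}(P+D)^{n+1},\\
M_P(D)&:=(K+A)\cdot(P+D)^n+n\mu(P)J_P(D).
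\end{align*}
The Weil divisors $A$ are compatible with pushforward, so these numbers do not depend
on the model.
\end{enumerate}
\end{definition}

Every test configuration of $(X,P)$ takes the form $(\sX,P+D)$ with $D\in\sH(P)$ after
we pull it back to a model and add a multiple of $\sX_0$. These operations preserve
$\DF_\Delta$ and $J^{\NA}$. Since $D$ is exceptional over $X\times\pr^1$, we have
$D\cdot P^n=0$, and hence
\[
(P^n)J^{\NA}=J_P(D),\qquad
(P^n)\DF_\Delta=M_P(D)+(\sX_0-\sX_{0,\red})\cdot(P+D)^n.
\]
Thus $M_P/(P^n)$ is the non-Archimedean Mabuchi functional. The last term above is
nonnegative. It vanishes after a suitable normalized base change $t\mapsto t^m$, which
multiplies both $M_P$ and $J_P$ by $m$. This gives the following standard
reformulation.

\begin{proposition}[{\cite[Proposition 8.2]{BHJ}}]\label{M_prop}
$((X,\Delta),P)$ is uniformly K-stable if and only if $M_P\geq\delta J_P$ on $\sH(P)$
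for some $\delta>0$.
\end{proposition}

\subsection{Quoted results}

We need two negativity statements and two theorems.

\begin{lemma}\label{neg_lem}
\begin{enumerate}
\item \textup{(\cite[Lemma 3.39]{KM})} Let $q$ be a proper birational morphism of
normal varieties, and let $B$ be a $\Q$-Cartier $\Q$-divisor on its source. If $-B$ is
$q$-nef and $q_*B\geq 0$, then $B\geq 0$.
\item \textup{(Zariski's lemma, \cite[Lemma 6.14]{BHJ})} Let $B$ be a vertical
$\Q$-Cartier $\Q$-divisor on a model, and let $N_1,\dots,N_{n-1}$ be nef over $\pr^1$.
Then $B^2\cdot N_1\cdots N_{n-1}\leq 0$.
\end{enumerate}
\end{lemma}

Applying (1) to $\sX\to X\times\pr^1$, we see that $D\leq 0$ for every $D\in\sH(P)$.

The next theorem is the existence of log canonical models for klt pairs of general
type.

\begin{thm}[{\cite[Theorem 1.2]{BCHM}}]\label{bchm_thm}
Let $(\sW,B)$ be a klt pair, projective over $\pr^1$. Let $T$ be a $\Q$-divisor which is
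big over $\pr^1$ and $\Q$-linearly equivalent over $\pr^1$ to a positive rational
multiple of $K_\sW+B$. Then the relative section algebra of $T$ is finitely generated.
Its $\Proj$ is a normal variety $\sY$, the induced map
$\phi\colon\sW\dashrightarrow\sY$ is birational and extracts no divisor, and $\phi_*T$
is ample over $\pr^1$. On a common resolution, the pullback of $T$ minus that of
$\phi_*T$ is effective and exceptional over $\sY$.
\end{thm}

In the following theorem of Odaka, normality is not assumed. We use it as
\cite{Fuj} does, only to reduce the anti-canonical case to klt pairs.

\begin{thm}[{\cite[Theorem 1.3]{Oda}; for pairs see \cite[\S 6]{OS},
\cite[Corollary 9.6]{BHJ}}]\label{odaka_thm}
A projective slc pair $(X,\Delta)$ with $-K$ ample is klt if $\DF_\Delta\geq 0$ on all
test configurations of $(X,-K)$.
\end{thm}

\section{Intersection numbers}\label{int_section}

\begin{lemma}\label{concave_lem}
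For $D$, $F\in\sH(P)$, we have
\begin{equation}\label{concave_eq}
(F-D)\cdot(P+F)^n\leq J_P(D)-J_P(F)\leq(F-D)\cdot(P+D)^n.
\end{equation}
Moreover,
\begin{equation}\label{IJ_eq}
0\leq\frac{n+1}{n}J_P(D)\leq -D\cdot(P+D)^n\leq(n+1)J_P(D).
\end{equation}
\end{lemma}

\begin{proof}
Put $e_j:=(F-D)\cdot(P+F)^j\cdot(P+D)^{n-j}$ for $0\leq j\leq n$. The average of these
numbers is $J_P(D)-J_P(F)$. By Lemma \ref{neg_lem} (2),
\[
e_{j+1}-e_j=(F-D)^2\cdot(P+F)^j\cdot(P+D)^{n-1-j}\leq 0.
\]
This proves \eqref{concave_eq}. For $F=0$ we have $e_0\geq\dots\geq e_n=0$, which gives
\eqref{IJ_eq}.
\end{proof}

Fix an ample $\Q$-line bundle $L$, and equip $\ND(X)_\R$ with the norm
\[
\|\xi\|:=\min\{c\geq 0\mid cL+\xi\text{ and }cL-\xi\text{ are nef}\}.
\]
We write $O(x)$ for a quantity of absolute value at most $Cx$, where $C$ depends only
on $(X,\Delta)$ and $L$. For example, $\mu(P)=\mu(L)+O(\|P-L\|)$ if $\|P-L\|\leq 1/2$.

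\begin{lemma}\label{lip_lem}
Suppose that $\|P-L\|\leq 1/2$ and $D\in\sH(P)$. For all $\xi_i\in\ND(X)_\R$ and
$t_i\in\R$, we have
\[
(\xi_0+t_0D)\cdots(\xi_n+t_nD)
=O\Bigl(J_P(D)\prod_{i=0}^n(\|\xi_i\|+|t_i|)\Bigr).
\]
In particular, if the $\xi_i$ and $t_i$ have size $O(1)$ and are changed by
$O(\varepsilon)$ with $\varepsilon\leq 1$, then this intersection number changes by
$O(\varepsilon J_P(D))$.
\end{lemma}

\begin{proof}
We have $\xi+tD=(\xi-tP)+t(P+D)$. Also, a class $\xi$ with $\|\xi\|\leq 1/2$ is the
difference of the nef classes $(P\pm\xi)/2$, whose sum is $P$. By multilinearity, it
suffices to bound $N_1\cdots N_j\cdot(P+D)^{n+1-j}$ when all $N_i$ and $P-N_i$ are nef
classes on $X$. A product of $n+1$ classes from $X$ is zero, so
\[
-N_1\cdots N_j\cdot(P+D)^{n+1-j}
=\sum_{k=j}^{n}(-D)\cdot N_1\cdots N_j\cdot P^{k-j}\cdot(P+D)^{n-k}.
\]
Here $-D$ is effective and vertical, and the other factors are nef on $\sX_0$. Hence
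the sum lies between $0$ and
\[
\sum_{k=0}^n(-D)\cdot P^k\cdot(P+D)^{n-k}=(n+1)J_P(D).
\]
The last assertion follows by changing one factor at a time.
\end{proof}

These two lemmas already settle the canonical case for normal varieties.

\begin{proposition}\label{can_prop}
If $(X,\Delta)$ is lc and $L=K$ is ample, then $((X,\Delta),P)$ is uniformly K-stable
for all $\Q$-line bundles $P$ in a neighborhood of $L$.
\end{proposition}

\begin{proof}
Let $\varepsilon:=\|P-K\|\leq 1/2$, $D\in\sH(P)$ and $J:=J_P(D)$. Using $A\geq 0$, then
Lemma \ref{lip_lem} and $\mu(K)=1$, and finally \eqref{IJ_eq}, we obtain
\begin{align*}
M_P(D)&\geq K\cdot(P+D)^n+n\mu(P)J=P\cdot(P+D)^n+nJ+O(\varepsilon J)\\
&=-D\cdot(P+D)^n-J+O(\varepsilon J)\geq\frac{1}{n}J+O(\varepsilon J).
\end{align*}
For small $\varepsilon$, we conclude by Proposition \ref{M_prop}.
\end{proof}

\section{Perturbing test configurations}\label{tc_section}

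\begin{proposition}\label{key_prop}
Suppose that $(X,\Delta)$ is klt and that $L$ and $L-K$ are ample. Let $D\in\sH(L)$ and
$s\in(0,1)\cap\Q$. Then there is $F\in\sH(L)$ such that, on some model carrying both
$D$ and $F$,
\begin{gather}
0\leq F-D\leq s(A-D),\label{key1_eq}\\
(F-D)\cdot(L+F)^n=s(A-D)\cdot(L+F)^n.\label{key2_eq}
\end{gather}
\end{proposition}

\begin{proof}
Represent $L$ by a $\Q$-divisor on $X$, and let $\sX$ be a model carrying $D$. Take a
projective $\G_m$-equivariant log resolution $\sW$ of $(\sX,\Delta_\sX+\sX_0)$, and let
$\rho\colon\sW\to X\times\pr^1$ be the induced morphism. Put
$A_\sW:=\sum_{E\subset\sW_0}a(E)E$. Since $(X,\Delta)$ is klt, we can write
\begin{equation}\label{crepant_eq}
K_\sW+\Gamma+\sW_{0,\red}
=\rho^*(K_{X\times\pr^1}+\Delta\times\pr^1+X\times\{0\})+A_\sW+G,
\end{equation}
where $\Gamma$ and $G$ are effective, have no common component and no component in
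$\sW_0$, $\lfloor\Gamma\rfloor=0$, and $G$ is $\rho$-exceptional. Set
\[
T:=L+(1-s)D+s(A_\sW+G),\qquad N:=\frac{1-s}{s}(L+D)+(L-K).
\]
Then $T=s(K+A_\sW+G+N)$, and $N$ is semiample over $\pr^1$. Choose a general effective
$N'\sim_{\Q,\pr^1}N$ with small coefficients and a small rational $\eta>0$, and put
\[
B:=\Gamma+\sW_{0,\red}-\eta\sW_0+N'.
\]
The pair $(\sW,B)$ is klt, and $T\sim_{\Q,\pr^1}s(K_\sW+B)$ by \eqref{crepant_eq}.

Over $\pr^1\setminus\{0\}$ we have $T=L+sG$, so there the relative section algebra of
$T$ is that of $L$. In particular $T$ is big over $\pr^1$. Let
$\phi\colon\sW\dashrightarrow\sY$ be given by Theorem \ref{bchm_thm}. The divisor $T-L$
is $\G_m$-invariant, so $\G_m$ acts on the section algebra, and $(\sY,\phi_*T)$ is a
test configuration of $(X,L)$. Let $\sZ$ be the normalized graph of
$\sX\dashrightarrow\sY$, with projection $q\colon\sZ\to\sY$. It is a model, and
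$q^*\phi_*T=L+F$ with $F$ vertical.

For every component $E$ of $\sZ_0$, we have
\begin{align*}
\ord_EF&\leq(1-s)\ord_ED+s\ord_E(A_\sW+G)\\
&\leq(1-s)\ord_ED+s\,a(E).
\end{align*}
The first inequality comes from the last sentence of Theorem \ref{bchm_thm}. The second
holds because, by \eqref{crepant_eq}, $a(E)-\ord_E(A_\sW+G)$ is the log discrepancy of
$E$ with respect to the lc pair $(\sW,\Gamma+\sW_{0,\red})$. Thus $F-D\leq s(A-D)$.

If $E$ is not $q$-exceptional, then it is a divisor on $\sY$, hence on $\sW$, and both
inequalities are equalities. Therefore
\[
q_*(F-D)=s\,q_*(A-D)\geq 0.
\]
The projection formula now gives \eqref{key2_eq}. Since $D-F=(L+D)-q^*\phi_*T$ is
$q$-nef, Lemma \ref{neg_lem} (1) gives $F-D\geq 0$, which completes the proof of
\eqref{key1_eq}. Finally, \eqref{key1_eq} forces $\ord_{E_0}F=0$, so $F\in\sH(L)$.
\end{proof}

\section{Perturbing polarizations}\label{perturb_section}

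\begin{thm}\label{klt_thm}
If $(X,\Delta)$ is klt and $((X,\Delta),L)$ is uniformly K-stable, then so is
$((X,\Delta),P)$ for all $\Q$-line bundles $P$ in a neighborhood of $L$.
\end{thm}

\begin{proof}
After rescaling $L$, we may suppose that $L-K$ is ample. Then
$b:=n+1-n\mu(L)$ is positive. Fix $\delta\in(0,1)$ with $M_L\geq\delta J_L$ on $\sH(L)$.
For any ample $P$ and $D\in\sH(P)$, the identity $K+A=(A-D)-(P-K)+(P+D)$ gives
\begin{equation}\label{split_eq}
M_P(D)=(A-D)\cdot(P+D)^n-R_P(D),
\end{equation}
where
\[
R_P(D):=(P-K)\cdot(P+D)^n+(n+1-n\mu(P))J_P(D).
\]

Let $s\in(0,1/2)\cap\Q$, and consider those $P$ for which $L-P$ and $P-(1-s^2)L$ are
ample. These conditions define an open neighborhood of $(1-s^2/2)L$. By rescaling
again, it is enough to find one $s$ for which all these $P$ are uniformly K-stable.
They satisfy
\[
\|P-L\|\leq s^2,\qquad \sH(P)\subset\sH(L),\qquad (1-s^2)\sH(L)\subset\sH(P).
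\]

Let $D\in\sH(P)$ and $J:=J_P(D)$. By Lemma \ref{lip_lem}, we have $R_P(D)=O(J)$ and
\begin{equation}\label{close_eq}
J_L(D)=J+O(s^2J),\qquad R_L(D)=R_P(D)+O(s^2J).
\end{equation}
Take $F\in\sH(L)$ as in Proposition \ref{key_prop}. We shall estimate
\[
d:=J_L(D)-J_L(F)
\]
from both sides. By \eqref{concave_eq} and \eqref{key1_eq}, we have
$d\geq(F-D)\cdot(L+F)^n\geq 0$.

\smallskip
\emph{Lower bound.} By \eqref{key2_eq},
\[
(A-F)\cdot(L+F)^n=\Bigl(\frac1s-1\Bigr)(F-D)\cdot(L+F)^n\leq\Bigl(\frac1s-1\Bigr)d.
\]
Since $F-D$ is effective and vertical, and $L-K$ is ample, we also have
\[
R_L(F)-R_L(D)+bd=\sum_{j=0}^{n-1}(F-D)\cdot(L-K)\cdot(L+F)^j\cdot(L+D)^{n-1-j}\geq 0.
\]
So the stability of $L$, applied to $F$, gives by \eqref{split_eq}
\[
\delta(J_L(D)-d)\leq M_L(F)\leq\Bigl(\frac1s-1+b\Bigr)d-R_L(D).
\]
Using $\delta<1$ and $d\geq 0$, and then \eqref{close_eq}, we deduce that
\begin{equation}\label{lower_eq}
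\frac ds\geq\frac{R_L(D)+\delta J_L(D)}{1+bs}=R_P(D)+\delta J+O(sJ).
\end{equation}

\smallskip
\emph{Upper bound.} Put $F':=(1-s^2)F\in\sH(P)$. We have
$0\leq J_L(F)\leq J_L(D)=O(J)$. Hence Lemma \ref{lip_lem}, applied to $F\in\sH(L)$,
gives $J_P(F')=J_L(F)+O(s^2J)$. By \eqref{close_eq} and \eqref{concave_eq},
\[
d=J_P(D)-J_P(F')+O(s^2J)\leq(F'-D)\cdot(P+D)^n+O(s^2J).
\]
Now $F'-D=(F-D)-s^2F\leq s(A-D)-s^2D$ by \eqref{key1_eq}, and $D\cdot(P+D)^n=O(J)$ by
\eqref{IJ_eq}. Therefore
\begin{equation}\label{upper_eq}
\frac ds\leq(A-D)\cdot(P+D)^n+O(sJ).
\end{equation}

\smallskip
Together, \eqref{split_eq}, \eqref{lower_eq} and \eqref{upper_eq} give
\[
M_P(D)\geq(\delta-Cs)J_P(D),
\]
where $C>0$ is independent of $s$, $P$ and $D$. By Proposition \ref{M_prop}, any
$s<\delta/C$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We no longer assume that $X$ is normal. If $L=-K$, then $(X,\Delta)$ is klt by Theorem
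\ref{odaka_thm}. In particular $X$ is normal and irreducible, and Theorem
\ref{klt_thm} applies.

Now let $(X,\Delta)$ be any projective slc pair with $L=K$ ample. Let $\bar X_i$ be the
normalizations of the components of $X$, and let $\Delta_i$ be the sum of the
conductor and the strict transform of $\Delta$ on $\bar X_i$. Then $(\bar X_i,\Delta_i)$
is lc, and $K_{\bar X_i}+\Delta_i$ is the pullback of $K$. The pullback maps
$\ND(X)_\R\to\ND(\bar X_i)_\R$ are continuous. So by Proposition \ref{can_prop}, $L$ has
a neighborhood $U$ in the ample cone such that $((\bar X_i,\Delta_i),P)$ is uniformly
K-stable for all $i$ and all $\Q$-line bundles $P\in U$. Suppose that $P\in U$ satisfies
\eqref{slope_eq}; this is automatic if $X$ is irreducible or $P=K$. The normalization
of a test configuration $(\sX,\sL)$ of $(X,P)$ is a disjoint union of test
configurations $(\sX_i,\sL_i)$ of the $(\bar X_i,P)$, and its conductor has no component
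in the central fiber. With $w_i:=(P^n\cdot X_i)/(P^n)>0$, the definitions and
\eqref{slope_eq} therefore give
\begin{align*}
\DF_\Delta(\sX,\sL)&=\sum_iw_i\DF_{\Delta_i}(\sX_i,\sL_i),\\
J^{\NA}(\sX,\sL)&=\sum_iw_iJ^{\NA}(\sX_i,\sL_i).
\end{align*}
Each $J^{\NA}(\sX_i,\sL_i)$ is nonnegative by \eqref{IJ_eq}. Taking the smallest of the
finitely many stability constants, we conclude that $((X,\Delta),P)$ is uniformly
K-stable.
\end{proof}

\end{document}
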